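\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{introlift}{Theorem \ref{thm:lift}}
\newtheorem*{intromass}{Theorem \ref{thm:mass}}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{eg}[subsubsection]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
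\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hu}{\widehat{\mathfrak{u}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\crho}{\check{\rho}}
\newcommand{\calpha}{\check{\alpha}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
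\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\TO}{TO}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}

\title[Wild local types of $(\Gamma,G)$-bundles]{Wild local types of $(\Gamma,G)$-bundles\\ and lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group and let $\Gamma$ be a finite group acting on $G$ by diagram automorphisms. Let $\Gamma$ act with cyclic stabilizers on a smooth projective curve in characteristic $p$, with arbitrary wild ramification. We prove that every $(\Gamma,G)$-bundle lifts to characteristic zero, along any given lift of the curve, if $p$ is odd or $G$ is adjoint. The same holds for equivariant vector bundles. Thus the Oort conjecture extends from curves to bundles. The proof rests on a mass formula for wild local types in terms of Swan conductors and the Langlands dual group.
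\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group acting faithfully on a smooth projective curve $C$ over an algebraically closed field $k$, and acting on a simple group $G$ by diagram automorphisms. A \textit{$(\Gamma,G)$-bundle} is a $G$-bundle on $C$ with a compatible action of $\Gamma$. Through the work of Balaji and Seshadri \cite{BS}, of Damiolini and Hong \cite{DH}, and of Pappas and Rapoport \cite{PR24}, these objects have become the main tool for studying the moduli of parahoric torsors introduced in \cite{PR10,Hei}. When the action on $C$ is tame, a $(\Gamma,G)$-bundle is described near a point $x$ by its \textit{local type}, an element of the finite set $\Ho^1(\Gamma_x,G)$. This set is computed in \cite{DH}, where it is also shown that, for simply connected $G$, the stack $\Bun_{\Gamma,G}$ is a disjoint union of stacks of parahoric torsors on $X=C/\Gamma$.

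This picture breaks down when the characteristic $p$ of $k$ divides the order of a stabilizer $\Gamma_x$. A bundle on the formal disk is no longer determined by its fiber at $x$, the fixed locus of $\Gamma_x$ in the Bruhat--Tits building is too large, and the deformation theory of $\Bun_{\Gamma,G}$ is obstructed. As far as we know, even the dimension of this stack had not been determined.

For the curve itself there is a bridge from the wild case to characteristic zero. The Oort conjecture, proved by Obus and Wewers \cite{OW} and Pop \cite{Pop}, states that if all stabilizers are cyclic, then $C$ lifts with its $\Gamma$-action to a smooth curve $\Cc$ over a discrete valuation ring $R$ of characteristic zero. Our main result is that all bundles lift with it. Let $T\subset G$ be a maximal torus and $\crho$ the half sum of the positive coroots.

\begin{introlift}
Assume that $\Gamma$ acts on $C$ with cyclic stabilizers, and let $\Cc$ be any lift of $C$ over $R$. Assume that $p\neq2$ or that $\crho\in X_*(T)$, which holds if $G$ is adjoint. Then every $(\Gamma,G)$-bundle on $C$ is the special fiber of a $(\Gamma,G)$-bundle on $\Cc_{R'}$ for a finite extension $R'$ of $R$.
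\end{introlift}

In other words, the stack of $(\Gamma,G)$-bundles on $\Cc$ is topologically flat over $R$: the wild moduli stack is exactly the limit of the stacks described in \cite{DH}. It follows that every equivariant vector bundle lifts (Corollary \ref{cor:vb}), and that every wild local type arises from a collision of tame ones (Corollary \ref{cor:local}). We also obtain the dimension (Corollary \ref{cor:dim}). For instance, if $G$ is adjoint and $\Gamma$ acts trivially on it, then
\[
\dim\Bun_{\Gamma,G}=(g-1)\dim G+\sum_{x\in X}\ \sum_{v\geq0}\#\{\alpha>0 : |\Gamma_x^v| \text{ does not divide } \mathrm{ht}(\alpha)\},
\]
where $g$ is the genus of $X$ and the $\Gamma_x^v$ are the upper ramification groups at a point over $x$. Neither hypothesis of the theorem can simply be removed. Lifting fails for $\SL_2$ when $p=2$, and it fails for line bundles whenever a stabilizer has a non-cyclic Sylow $p$-subgroup. We leave open the case of non-cyclic stabilizers with cyclic Sylow $p$-subgroup.

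\medskip

The proof depends on a local result. Rather than listing the wild local types, we count them, and the answer is expressed through the Langlands dual group. Let $L/K$ be a totally ramified cyclic extension of local fields with group $\Gamma$ and residue field $\FF_q$. Let $G$ be simply connected and let $I\subset G(\Oc_L)$ be the standard Iwahori subgroup. The set $\Ho^1(\Gamma,I)$ classifies $(\Gamma,G)$-bundles on $\Spec(\Oc_L)$ with an invariant flag at the closed point. Write $A_z$ for the automorphism group of the bundle given by a cocycle $z$, and normalize volumes by $\vol(A_1)=1$. Let $\hT$ be the complex dual torus, and let $\hu_\varphi$ be the nilradical of the dual Borel subalgebra, with the action of $\Gamma$ twisted by a cocycle $\varphi\colon\Gamma\to\hT$.

\begin{intromass}
In equal and in mixed characteristic, and for every $p$,
\[
\sum_{[z]\in\Ho^1(\Gamma,I)}\frac{1}{\vol(A_z)}=\sum_{[\varphi]\in\Ho^1(\Gamma,\hT)}q^{\Sw(\hu_\varphi)-\Sw(\hu_1)},
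\]
where $\Sw$ denotes the Swan conductor.
\end{intromass}

In the tame case all terms equal $1$, and this is the count of local types of a torus in \cite[\S3.2]{DH}. In general the formula shows that, after adding flags at the ramified points, the moduli stack has no larger dimension in characteristic $p$ than in characteristic zero. This bound allows us to propagate liftability along Hecke modifications, starting from bundles induced from $T$.

\medskip

Several ideas in the proof come from elsewhere. The propagation is a mixed characteristic form of the argument by which Spaltenstein \cite{Spa} and Kazhdan and Lusztig \cite{KL} prove that Springer fibers are equidimensional. Deducing the existence of lifts from a dimension bound on a moduli stack is also the strategy of Emerton and Gee \cite{EG} for Galois representations. The mass is a twisted orbital integral, and for $\GL_n$ such integrals are governed by the base change theory of Arthur and Clozel \cite{AC}. For general $G$ we use no local Langlands correspondence. We combine the transfer theorems of \cite{Lab,Art,MW} with Clozel's compact traces \cite{Clo} to obtain a twisted form of Opdam's generating function \cite{Opd}, which only involves the principal series. We reach equal characteristic by Deligne's close fields \cite{Del}, as Chai and Yu \cite{CY} do for tori.

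\subsection*{Structure of the paper}
In Section \ref{sec:families} we introduce the stack $\Bc$ of $(\Gamma,G)$-bundles with flags and compute the dimension of its generic fiber. Section \ref{sec:local} is local and proves the mass formula. In Section \ref{sec:dimension} we deduce a Siegel formula and bound the dimension of the special fiber of $\Bc$. The lifting theorem and its consequences are in Section \ref{sec:lifting}. Appendix \ref{app} contains examples.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $p>0$. The group $G$ is a split, almost simple Chevalley group with a fixed pinning. We write $B=TU$ for its Borel subgroup, $W$ for its Weyl group, and $\g,\tf,\uf$ for the Lie algebras of $G,T,U$. The group $\Gamma$ acts on $G$, possibly trivially, preserving the pinning. It then acts on the complex \textit{adjoint} group $\hG$ with the dual root system, and we use hats for the objects attached to $\hG$.

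If $\Gamma'$ is the group of a totally ramified cyclic extension and $V$ is a complex representation of $\Gamma'$, then by the Hasse--Arf theorem the Artin and Swan conductors are the sums over integers
\begin{equation}\label{eq:cond}
\Art(V)=\sum_{v\geq0}\dim V/V^{\Gamma'^v},\qquad \Sw(V)=\sum_{v\geq1}\dim V/V^{\Gamma'^v}.
\end{equation}

\section{\texorpdfstring{$(\Gamma,G)$}{(Gamma,G)}-bundles on a lifted curve}\label{sec:families}

Outside Section \ref{sec:local}, $C$ is a smooth connected projective curve over $k$ on which $\Gamma$ acts faithfully with cyclic stabilizers, and $g$ is the genus of $X=C/\Gamma$. We fix a finite non-empty set $S\subset C(k)$ of points in distinct orbits which meets every ramified orbit. We set $r_x=\operatorname{rank}X_*(T)^{\Gamma_x}$.

\subsection{Ramification of a lift}
A \textit{lift} of $C$ is a smooth projective curve $\Cc$ with an action of $\Gamma$, over a complete discrete valuation ring $R$ of characteristic zero with residue field $k$, whose special fiber is the $\Gamma$-curve $C$. We freely replace $R$ by its integral closure in a finite extension of its fraction field. In particular we assume that the ramified points of the generic fiber $\Cc_\eta$ are rational, and we view them as sections of $\Cc$. The next lemma is the cyclic case of an observation of Bertin \cite{Ber}.

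\begin{lemma}\label{lem:bertin}
The $\Gamma_x$-orbits of ramified points of $\Cc_\eta$ specializing to $x$ have representatives $y_{x,v}$, indexed by the integers $v\geq0$ with $\Gamma_x^v\neq1$, such that $y_{x,v}$ has stabilizer $\Gamma_x^v$. The curve $\Cc_\eta/\Gamma$ has genus $g$.
\end{lemma}

\begin{proof}
The fixed scheme of an element $\gamma\neq1$ is a relative Cartier divisor on $\Cc$ with reduced generic fiber. Hence its multiplicity at $x\in C$ is the number of fixed points of $\gamma$ on $\Cc_\eta$ which specialize to $x$. The Riemann--Hurwitz formula now gives the last claim. It also follows that the Artin character of $\Gamma_x$ is $\sum_y u_{\Gamma_y}$, where $y$ runs over the orbits in question and $u_{\Gamma'}$ is induced from the augmentation character of $\Gamma'$. By \eqref{eq:cond} the Artin character is also $\sum_{v\geq0}u_{\Gamma_x^v}$. Since $\Gamma_x$ is cyclic, the $u_{\Gamma'}$ with $\Gamma'\neq1$ are linearly independent.
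\end{proof}

If $x\in S$ is unramified, let $y_{x,0}$ be any section through $x$. The $\Gamma$-translates of the $y_{x,0}$, for $x\in S$, form a disjoint union $Y\subset\Cc$ of sections.

\begin{defi}
We denote by $\Bc$ the stack over $R$ of $(\Gamma,G)$-bundles on $\Cc$ with a $\Gamma$-invariant reduction to $B$ along $Y$.
\end{defi}

Forgetting the action of $\Gamma$ is an affine morphism of finite type from $\Bc$ to a stack of quasi-parabolic bundles. So $\Bc$ is algebraic and locally of finite type over $R$. Its special fiber $\Bc_k$ depends only on $C$ and $S$.

\subsection{Principal local types}
In this subsection $\g$ is taken over $\CC$. Let $\Gamma'=\langle\tau\rangle\subset\Gamma$ be cyclic of order $e$, and let $\zeta$ be a primitive $e$-th root of unity. We set
\[
c(\Gamma')=\dim\g-\dim\g^{\crho(\zeta)\tau}.
\]
By Galois conjugation, this depends on neither $\zeta$ nor the generator $\tau$. If $\Gamma'$ acts trivially on $G$, then $c(\Gamma')$ is the number of roots whose height is not divisible by $e$.

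\begin{lemma}\label{lem:principal}
Let $s$ be an automorphism of $\g$ with $s^e=1$ and with the same outer class as $\tau$. Then $\dim\g/\g^s\leq c(\Gamma')$. The same bound holds with $\hg$ in place of $\g$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.3.1]{DH} we may assume that $s=\lambda(\zeta)\tau$ for a $\tau$-invariant coweight $\lambda$. Adding a multiple of $e\crho$, we make $\lambda$ strictly dominant. The polynomial $Q_\lambda(y)=\det(1-\lambda(y)\tau\mid\uf)$ has one factor $1\pm y^j$, with $j>0$, for each $\tau$-orbit of positive roots. So it vanishes at $\zeta$ to order $\dim\uf^s$. As $\dim\g^s=\dim\tf^\tau+2\dim\uf^s$, it suffices to show that $Q_{\crho}$ divides $Q_\lambda$.

If $\tau$ acts trivially, then $Q_\lambda/Q_{\crho}$ is, up to a monomial, the principal specialization of the character of $\hg$ with highest weight $\lambda-\crho$. Otherwise $\g$ is simply laced, and we identify weights with coweights. By Jantzen's twisted character formula \cite{Jan}, the alternating sum $\sum_{w\in W^\tau}\pm e^{w\lambda}$ is divisible by $\sum_{w\in W^\tau}\pm e^{w\crho}$. Specialize $e^\nu$ to $y^{-(\nu,\crho)}$. By the twisted denominator formula, the two sums become $Q_\lambda$ and $Q_{\crho}$ up to monomials.

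Finally, $\g$ and $\hg$ give the same number $c(\Gamma')$. In the simply laced case they are isomorphic. Otherwise $\tau$ acts trivially, and the number of roots of each height is determined by the exponents of $W$ \cite{Kos}.
\end{proof}

\subsection{The generic fiber}
The expected dimension of $\Bc$ over $R$ is
\begin{equation}\label{eq:d}
d=(g-1)\dim G+\frac12\sum_{x\in S}\Big(\dim G-r_x+\sum_{v\geq1}c(\Gamma_x^v)\Big).
\end{equation}
A $\Gamma$-invariant divisor with coefficients in $X_*(T)$ defines an equivariant $T$-bundle, hence a $(\Gamma,G)$-bundle with an invariant reduction to $B$. Given $\lambda_x\in X_*(T)^{\Gamma_x}$ for $x\in S$, let $\Ec_\lambda\in\Bc(k)$ be the point defined by $\sum_{x\in S}\sum_{\gamma\in\Gamma/\Gamma_x}\gamma(\lambda_x)[\gamma x]$.

\begin{prop}\label{prop:generic}
We have $\dim\Bc_\eta\leq d$. If $p\neq2$ or $\crho\in X_*(T)$, then each $\Ec_\lambda$ lies in the closure of an irreducible component of $\Bc_\eta$ of dimension $d$.
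\end{prop}

\begin{proof}
In characteristic zero, taking invariants is exact. So the stack of $(\Gamma,G)$-bundles on $\Cc_\eta$ is smooth, and its dimension at $\Ec$ is minus the Euler characteristic of the invariant direct image of $\ad(\Ec)$. Let $s_{x,v}$ be the automorphism by which a generator of $\Gamma_x^v$ acts on the fiber of $\ad(\Ec)$ at $y_{x,v}$. Since $\ad(\Ec)$ is self-dual, the Chevalley--Weil formula shows that this dimension is
\begin{equation}\label{eq:CW}
(g-1)\dim G+\frac12\sum_{x\in S}\sum_{v\geq0}\dim\g/\g^{s_{x,v}}.
\end{equation}
The stack $\Bc_\eta$ is smooth over it, and the invariant flag at $y_{x,0}$ adds $\frac12(\dim\g^{s_{x,0}}-r_x)$ to the dimension. The total contribution of $y_{x,0}$ is thus $\frac12(\dim G-r_x)$, whatever the local type. By Lemma \ref{lem:principal} the local dimension of $\Bc_\eta$ is at most $d$, with equality if $\dim\g/\g^{s_{x,v}}=c(\Gamma_x^v)$ for all $v\geq1$.

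For $v\geq1$ with $\Gamma_x^v\neq1$, put $\lambda_{x,v}=\crho$ if $\crho\in X_*(T)$. Otherwise put $\lambda_{x,v}=(1+|\Gamma_x^v|)\crho$. This lies in $X_*(T)$, because $\Gamma_x^v$ is a $p$-group and $p$ is then odd. Define $\lambda_{x,0}$ by $\sum_{v\geq0}[\Gamma_x:\Gamma_x^v]\lambda_{x,v}=\lambda_x$. The divisor
\[
\sum_{x,v}\ \sum_{\gamma\in\Gamma/\Gamma_x^v}\gamma(\lambda_{x,v})\,[\gamma y_{x,v}]
\]
defines an $R$-point of $\Bc$ with special fiber $\Ec_\lambda$. On its generic fiber, $s_{x,v}$ has the form $\crho(\zeta)\tau$ for every $v\geq1$, so the local dimension there is $d$.
\end{proof}

\section{The mass of the wild local types}\label{sec:local}

In this section $K$ is a non-archimedean local field with residue field $\FF_q$, the extension $L/K$ is totally ramified with cyclic group $\Gamma=\langle\sigma\rangle$ of order $e$, and $G$ is simply connected.

\subsection{Statement}
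Let $\Gamma$ act on $G(L)$ through both $G$ and $L$, and let $H=(\Res_{L/K}G)^\Gamma$. This is a quasi-split form of $G$ over $K$, with a maximal torus $T_H$ coming from $T$. Let $I\subset G(\Oc_L)$ be the preimage of $B(\FF_q)$. Then $I^\sigma$ is an Iwahori subgroup of $H(K)$ \cite[\S4.2]{BT2}. We normalize the Haar measures on $G(L)$ and $H(K)$ by $\vol(I)=\vol(I^\sigma)=1$.

A cocycle is an element $z\in I$ with $z\sigma(z)\cdots\sigma^{e-1}(z)=1$. Since $\Ho^1(K,H)$ is trivial \cite{BT3}, we can write $z=h^{-1}\sigma(h)$ with $h\in G(L)$. The assignment $z\mapsto hI$ identifies $\Ho^1(\Gamma,I)$ with the set of $H(K)$-orbits on $(G(L)/I)^\sigma$. Conjugation by $h$ identifies
\[
A_z=\{u\in I: z\sigma(u)z^{-1}=u\}
\]
with the stabilizer of $hI$ in $H(K)$, and this defines $\vol(A_z)$. For a cocycle $\varphi\colon\Gamma\to\hT$, let $\hu_\varphi$ and $\hg_\varphi$ denote $\hu$ and $\hg$ with $\gamma$ acting by $\Ad(\varphi(\gamma))\circ\gamma$.

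\begin{theorem}\label{thm:mass}
The sum $\mass(L/K)=\sum_{[z]\in\Ho^1(\Gamma,I)}\vol(A_z)^{-1}$ is finite, and
\[
\mass(L/K)=\sum_{[\varphi]\in\Ho^1(\Gamma,\hT)}q^{\Sw(\hu_\varphi)-\Sw(\hu_1)}.
\]
\end{theorem}

The exponent can also be written as $\frac12(\Sw(\hg_\varphi)-\Sw(\hg_1))$.

\subsection{Reduction to characteristic zero}
Let $\varpi$ be a uniformizer of $K$, and choose $a\geq1$ such that $\varpi^a$ lies in the different of $L/K$.

\begin{lemma}\label{lem:close}
The set $\Ho^1(\Gamma,I)$ is finite, and $\mass(L/K)$ is determined by the ring $\Oc_L/\varpi^{5a+1}$ with its $\Gamma$-action and the class of $\varpi$.
\end{lemma}

\begin{proof}
The element $\varpi^a$ is a trace from $\Oc_L$. So on the Tate complex $(V^\bullet,\partial)$ of any semilinear $\Oc_L$-module $V$ we have $\varpi^a=\partial\kappa+\kappa\partial$ for an $\Oc_K$-linear homotopy $\kappa$.

Let $G_m$ be the kernel of $G(\Oc_L)\to G(\Oc_L/\varpi^m)$ and put $n=3a+1$. For $m\geq n$, the group $V=G_{m-a}/G_{m+a+1}$ is isomorphic to $\g\otimes\Oc_L/\varpi^{2a+1}$. If $z$ is a cocycle modulo $G_m$, then $z\sigma$ defines a semilinear action of $\Gamma$ on $V$. If $\varpi^ab$ is a Tate cocycle of $V$, then $\partial b\in\varpi^{a+1}V$, and so $\varpi^ab\equiv\partial\kappa b$ modulo $\varpi^{a+1}V$. Thus a Tate cocycle with values in $G_m/G_{m+a+1}$ becomes a coboundary in $G_{m-a}/G_{m+1}$. Using this in degrees $0$ and $1$, successive approximation gives the following for all $m\geq n$.
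\begin{enumerate}
\item[(a)] An element of $I$ which is a cocycle modulo $G_m$ is congruent modulo $G_{m-a}$ to a cocycle.
\item[(b)] If $z,z'$ are cocycles, then every solution $u\in I$ of $u^{-1}z\sigma(u)\equiv z'$ modulo $G_m$ is congruent modulo $G_{m-a}$ to an exact solution.
\end{enumerate}
Hence $\Ho^1(\Gamma,I)$ is finite. Moreover the truncated ring determines the reductions of cocycles modulo $G_{n+a}$, which of them are cohomologous, and the image of each $A_z$ in $I/G_n$. It remains to determine $\vol(A_z\cap G_n)$ up to a factor independent of $z$.

Put $\af_z=(\g\otimes\Oc_L)^{z\sigma}$. By the homotopy, an element of $\g\otimes\Oc_L$ which is invariant modulo $\varpi^{j+a}$ is congruent modulo $\varpi^j$ to an element of $\af_z$. Together with (b), this identifies $(A_z\cap G_m)/(A_z\cap G_{m+1})$ with $\af_z/\varpi\af_z$ for $m\geq n$. So $q^{m\dim G}\vol(A_z\cap G_m)$ is independent of $m\geq n$. Letting $m$ grow, we see that it equals the volume of the lattice $\Ad(h)\af_z$ in the Lie algebra of $H(K)$. Since $\Ad(h)$ has determinant $1$, this volume is a fixed multiple of $[\g\otimes\Oc_L:\Oc_L\af_z]^{-1/e}$. Finally $\Oc_L\af_z$ contains $\varpi^a(\g\otimes\Oc_L)$, because $\varpi^a$ lies in the different. So the index depends only on $\af_z$ modulo $\varpi^a$, which the truncated ring determines.
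\end{proof}

By Deligne's theorem \cite{Del}, any such truncation of $L/K$ is equivariantly isomorphic to that of an extension of local fields of characteristic zero with the same ramification filtration. For the rest of this section we may therefore assume that $K$ has characteristic zero.

\subsection{A twisted generating series}
We have $\mass(L/K)=\TO(1_I)$, where
\[
\TO(f)=\int_{H(K)\backslash G(L)}f(h^{-1}\sigma(h))\,dh
\]
is the twisted orbital integral at the identity. Let $\Lambda=X_*(T)$ be the coroot lattice. The lattice of coinvariants $\Lambda_\sigma$ is the character group of the torus $\hT^\sigma$. It has a basis $\calpha_i$ indexed by the $\sigma$-orbits $i$ of simple roots, and we write $\Lambda_\sigma^+$ for the monoid generated by this basis. The dual basis consists of the orbit sums $\eta_i$ of fundamental weights.

Let $\theta_\lambda$, for $\lambda\in\Lambda$, be the Bernstein elements of the Hecke algebra of $(G(L),I)$. They satisfy $\theta_0=1_I$ and $\theta_\lambda\theta_\nu=\theta_{\lambda+\nu}$, and they identify $\CC[\Lambda]^W$ with the center. For an admissible representation $\pi$, the space $\pi^I$ maps isomorphically onto the $T(\Oc_L)$-invariants of the normalized Jacquet module $\pi_U$, and $\theta_\lambda$ acts there as $\lambda\in T(L)/T(\Oc_L)$. Since $\TO$ is invariant under twisted conjugation, $\TO(\theta_\lambda)$ depends only on the image of $\lambda$ in $\Lambda_\sigma$.

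\begin{prop}\label{prop:cone}
We have $\TO(\theta_\lambda)=0$ unless $-\lambda\in\Lambda_\sigma^+$. In other words,
\[
\Phi(t)=\sum_{\lambda\in\Lambda_\sigma}\TO(\theta_\lambda)\,t^{-\lambda}
\]
is a formal power series in the $t^{\calpha_i}$. Its constant term is $\mass(L/K)$.
\end{prop}

\begin{proof}
For a function $f$ on $G(L)$, let $f_c$ be its restriction to the open and closed set of those $h$ such that $h\sigma$ generates a bounded subgroup of $G(L)\rtimes\Gamma$. Then $\TO(f)=\TO(f_c)$. By the twisted density theorem \cite{KR}, this is zero if $\tr(\pi(f_c)\sigma)=0$ for every finite length representation $\pi$ of $G(L)\rtimes\Gamma$.

A $\sigma$-stable standard parabolic subgroup $P=MN$ is determined by the set $\Sigma(P)$ of orbits of simple roots which do not occur in $M$. Let $\widehat\chi_P$ be the characteristic function of the set of $m\in M(L)$ such that $\eta_i(m)$ has positive valuation for all $i\in\Sigma(P)$. Let $f_P$ be the twisted constant term of $f$, so that $\tr(\pi'(f_P)\sigma)=\tr((\Ind_P\pi')(f)\sigma)$ for representations $\pi'$ of $M(L)\rtimes\Gamma$. Clozel's formula \cite[\S2]{Clo} reads
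\begin{equation}\label{eq:clozel}
\tr(\pi(f_c)\sigma)=\sum_P(-1)^{|\Sigma(P)|}\tr\big(\pi_N(\widehat\chi_Pf_P)\sigma\big).
\end{equation}
We recall why no condition on $L/K$ is needed here. A regular element of $G(L)\sigma$ is conjugate, for a unique $P$, to an element of $M(L)\sigma$ which contracts $N$ and is compact modulo the center of $M$. On such elements the character of $\pi$ is given by that of $\pi_N$, by Casselman's theorem, whose twisted form holds for any automorphism of finite order \cite{Rog}. The Weyl integration formula then expresses the trace of $\pi$ through compact traces of its Jacquet modules, and Langlands' combinatorial lemma inverts this relation to give \eqref{eq:clozel}.

Take $f=\theta_\lambda$. For $w\in W^\sigma$, let $D(w)$ be the set of orbits of simple roots made negative by $w^{-1}$. By the geometric lemma, $(\Ind_P\pi')_U$ has a filtration indexed by the minimal representatives of $W_M\backslash W$. Only the representatives fixed by $\sigma$ contribute to a twisted trace. Taking $\pi'=\pi_N$ we obtain
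\[
\tr(\pi_N(f_P)\sigma)=\sum_{w\in W^\sigma,\ D(w)\subset\Sigma(P)}b_w,\qquad b_w=\tr\big((w\lambda)\sigma\mid\pi_U^{T(\Oc_L)}\big).
\]
Twisting $\pi'$ by a $\sigma$-invariant unramified character $\xi$ of $M(L)$ multiplies $b_w$ by $\xi(w\lambda)$. By Fourier inversion, replacing $f_P$ with $\widehat\chi_Pf_P$ multiplies $b_w$ by $\widehat\chi_P(w\lambda)$.

Put $n_i=\langle\eta_i,w\lambda\rangle$. The coefficient of $b_w$ in \eqref{eq:clozel} is the sum of $(-1)^{|\Sigma|}$ over all $\Sigma$ with $D(w)\subset\Sigma\subset\{i:n_i>0\}$. It vanishes unless $D(w)=\{i:n_i>0\}$. In that case every term of the expression $\lambda=\sum_in_iw^{-1}\calpha_i$ in $\Lambda_\sigma$ lies in $-\Lambda_\sigma^+$. So if $-\lambda\notin\Lambda_\sigma^+$, all twisted traces of $f_c$ vanish.
\end{proof}

\subsection{Base change}
We compute $\Phi$ using four results from harmonic analysis. Below, $M$ runs over the standard Levi subgroups of $H$, and \textit{elliptic} refers to elliptic tempered virtual characters. These include the discrete series characters, and for $M=T_H$ they are spanned by the unitary characters. The fundamental lemma, which is assumed in \cite{Art}, is now a theorem \cite{Ngo}.

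\begin{enumerate}
\item[(H1)] \cite[\S3.3]{Lab} Every $f\in C_c^\infty(G(L))$ has a stable base change transfer $f'\in C_c^\infty(H(K))$. Stable orbital integrals match at all semisimple elements, and $\Ho^1(K,H)$ is trivial, so $f'(1)=\TO(f)$. By descent to $T_H$, for each character $\chi$ of $T_H(K)$ we have
\[
\tr(\Ind\chi)(f')=\tr\big(\Ind(\chi\circ\Nm)(f)\sigma\big).
\]
\item[(H2)] \cite[\S4 and Theorem 6.1]{Art} For every $f'$ there is $f''\in C_c^\infty(H(K))$ which has the same traces as $f'$ on all $\Ind\chi$, and is killed by all characters induced from elliptic characters of Levi subgroups $M\neq T_H$. A function killed by the characters induced from the stable elliptic characters of all $M$ has zero stable orbital integrals, and so vanishes at $1$.
\item[(H3)] \cite[Chapter XI]{MW} If $\Theta$ is a stable elliptic character of $M(K)$, then $f\mapsto(\Ind\Theta)(f')$ is a linear combination of twisted characters induced from elliptic characters of the twisted space $M(L)\sigma$.
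\item[(H4)] \cite{Wal,KS,Sha} The Plancherel formula writes $f'(1)$ as a sum over $M$ of integrals of traces of representations induced from the discrete series of $M(K)$. The term for $M=T_H$ is $\int\tr(\Ind\chi)(f')\,\mu(\chi)\,d\chi$, for a Haar measure $d\chi$ on the unitary characters. Up to a constant independent of $\chi$,
\[
\mu(\chi)=\gamma(0,V_\chi,\psi)\,\gamma(0,V_\chi^\vee,\overline\psi),
\]
where $V_\chi$ is the representation of the Weil group on $\hu$ given by the parameter of $\chi$.
\end{enumerate}

\begin{lemma}\label{lem:torsion}
There is $Z\in\CC[\Lambda]^W$, not identically zero on $\hT^\sigma$, such that every multiple $f$ of $Z$ in the Iwahori--Hecke algebra satisfies
\[
\TO(f)=\int\tr\big(\Ind(\chi\circ\Nm)(f)\sigma\big)\,\mu(\chi)\,d\chi.
\]
\end{lemma}

\begin{proof}
Let $M\neq T_H$. An elliptic character of $M(L)\sigma$ is built from the representations induced from discrete series representations $\pi_0$ of Levi subgroups of $M_L$, where $\pi_0$ is fixed by a regular element of the twisted Weyl set of $M$. Up to unramified twist, only finitely many $\pi_0$ have Iwahori fixed vectors. Among these, the ones fixed by a regular element form finitely many orbits under the $\sigma$-invariant unramified characters of $M(L)$. Their cuspidal supports therefore lie in a closed subset of $\hT/W$ of dimension less than $\dim\hT^\sigma$. Choose $Z$ vanishing on these subsets for all $M\neq T_H$, but not on $\hT^\sigma$.

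If $f$ is a multiple of $Z$, then by (H3) its transfer $f'$ is killed by all characters induced from stable elliptic characters of Levi subgroups $M\neq T_H$. Let $f''$ be as in (H2). The second part of (H2), applied to $f'-f''$, gives $f'(1)=f''(1)$. Only the principal series contributes to the Plancherel formula for $f''$, and we conclude by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
We have $T_H(K)=\prod_iK_i^\times$, where $K_i\subset L$ is the field of definition of a simple root in the orbit $i$. By Shapiro's lemma and local class field theory, $\Ho^1(\Gamma,\hT)$ is the group of characters $\chi_\varphi$ of $T_H(K)/\Nm T(L)$. Since each $L/K_i$ is totally ramified, the norm identifies $\Lambda_\sigma$ with the quotient of $T_H(K)$ by its maximal compact subgroup. So the characters $\chi$ for which $\chi\circ\Nm$ is unramified can be written uniquely as $\chi_\varphi t$, with $t\in\hT^\sigma$, and then $\chi\circ\Nm=t$.

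The inertia invariants of $V_{\chi_\varphi t}$ are $(\hu_\varphi)^\Gamma$. Frobenius acts on them with eigenvalues $t^\beta$, where $\beta$ runs over a set of positive coroots, one from each $\sigma$-orbit that supports an invariant vector. For $\psi$ of level zero, the product of the two $\varepsilon$-factors in (H4) is $q^{\Art(\hu_\varphi)}$. Each $\beta$ contributes to the $L$-factors the term
\[
\frac{(1-t^\beta)(1-t^{-\beta})}{(1-q^{-1}t^\beta)(1-q^{-1}t^{-\beta})}=q\,\frac{(1-t^\beta)^2}{(1-q^{-1}t^\beta)(1-qt^\beta)}.
\]
Since $\Art(\hu_\varphi)+\dim(\hu_\varphi)^\Gamma=\Sw(\hu_\varphi)+\dim\hu$, the rational function $\mu(\chi_\varphi t)$ expands as a power series in the $t^{\calpha_i}$ with constant term $c_0q^{\Sw(\hu_\varphi)}$, where $c_0$ does not depend on $\varphi$. We scale $\mu$ so that $d\chi$ gives volume $1$ to each component.

Put $F(t)=\sum_\varphi\mu(\chi_\varphi t)$. This function is $W^\sigma$-invariant, because $\mu$ is. Take $Z$ as in Lemma \ref{lem:torsion} and multiply it by the product of the $1-q^{-1}t^\beta$ over all coroots $\beta$, so that $ZF$ is a Laurent polynomial. The twisted trace of $Z\theta_\lambda$ on $\Ind(t)$ is $Z(t)\sum_{w\in W^\sigma}t^{w\lambda}$, and it is zero on ramified principal series. Hence
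\[
\TO(Z\theta_\lambda)=|W^\sigma|\int Z(t)F(t)\,t^\lambda\,dt,
\]
where the integral is over the maximal compact subgroup of $\hT^\sigma$. The left side is the coefficient of $t^{-\lambda}$ in $Z\Phi$, so $Z\Phi=|W^\sigma|ZF$. By Proposition \ref{prop:cone} this is an identity in a localization of a power series ring, which is a domain. We may cancel $Z$ and get $\Phi=|W^\sigma|F$. Comparing constant terms,
\[
\mass(L/K)=|W^\sigma|\,c_0\sum_\varphi q^{\Sw(\hu_\varphi)}.
\]

To find $c_0$, repeat the last step with evaluation at $1$ on the Hecke algebra of $(H(K),I^\sigma)$. Here the analogue of Lemma \ref{lem:torsion} follows directly from the Plancherel formula, and only unramified $\chi$ occur. The analogue of $\Phi$ is a power series with constant term $1$ \cite[Theorem 1.14]{Opd}. We obtain $1=|W^\sigma|c_0q^{\Sw(\hu_1)}$, which proves the theorem.
\end{proof}

\section{The dimension of the special fiber}\label{sec:dimension}

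We return to the setting of Section \ref{sec:families} and show that $\dim\Bc_k\leq d$. The lift $\Cc$ plays no role in this section.

\subsection{Uniformization}
Let $X^\circ\subset X$ be the complement of the image of $S$. The cover $C\to X$ is \'etale over $X^\circ$, so $G$ descends to a semisimple group scheme $\Hc$ on $X^\circ$. For $x\in S$, let $L_x$ be the fraction field of the complete local ring $\Oc_x$ of $C$. Let $I_x\subset G(\Oc_x)$ be the preimage of $B(k)$, and put $\Fl_x=G(L_x)/I_x$. Gluing to the trivial bundle defines a map
\begin{equation}\label{eq:unif}
\prod_{x\in S}\Fl_x^{\Gamma_x}\longrightarrow\Bc(k).
\end{equation}
It is essentially surjective, because $\Hc$-torsors on the affine curve $X^\circ$ are trivial \cite[Theorem 1]{Hei}. This is the argument of \cite[Lemma 5.1.7]{DH}, which only involves the \'etale part of the cover.

The relative position of two points of $\Fl_x$ lies in $X_*(T)\rtimes W=W_{\mathrm{aff}}\rtimes\Omega$, where $\Omega$ is the quotient of $X_*(T)$ by the coroot lattice. The \textit{degree} of a point is the image in $\Omega$ of its position relative to the base point. A $\Gamma_x$-fixed point has degree in $\Omega^{\Gamma_x}$. Each class in $\Omega$ contains a unique dominant coweight which is minuscule or zero, so
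\begin{equation}\label{eq:omega}
X_*(T)^{\Gamma_x}\to\Omega^{\Gamma_x}\quad\text{is surjective}.
\end{equation}

\subsection{A Siegel formula}
Points of a stack over a finite field are counted with weight $1/|\mathrm{Aut}|$.

\begin{prop}\label{prop:siegel}
Let $G$ be simply connected, and let $C$, the elements of $\Gamma$ and the points of $S$ be defined over $\FF_q$. Then
\[
\#\Bc(\FF_q)=q^{(g-1)\dim G}\prod_{w\in|X^\circ|}\frac{q_w^{\dim G}}{\#\Hc(\FF_{q_w})}\ \prod_{x\in S}\Bigg(\frac{q^{(\dim G-r_x)/2}}{(1-q^{-1})^{r_x}}\sum_{[\varphi]\in\Ho^1(\Gamma_x,\hT)}q^{\Sw(\hg_\varphi)/2}\Bigg),
\]
where $\FF_{q_w}$ is the residue field of the closed point $w$.
\end{prop}

\begin{proof}
Let $E=\FF_q(X)$. Every $\Hc$-torsor over $E$ is trivial \cite{Har}. By Lang's theorem, so is every $\Hc$-torsor over $\Oc_w$ for $w\in|X^\circ|$. Hence $\Bc(\FF_q)$ is the quotient groupoid of
\[
\prod_{x\in S}\Fl_x(\FF_q)^{\Gamma_x}\times{\prod_{w\in|X^\circ|}}'\Hc(E_w)/\Hc(\Oc_w)
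\]
by $\Hc(E)$. Decomposing each $\Fl_x(\FF_q)^{\Gamma_x}$ into $\Hc(E_x)$-orbits gives
\[
\#\Bc(\FF_q)=m_0\prod_{x\in S}\mass(L_x/E_x).
\]
Here $m_0$ is the covolume of $\Hc(E)$ in the adelic group, for the measure giving volume $1$ to the groups $\Hc(\Oc_w)$ and to the Iwahori subgroups at the places under $S$. By Prasad's formula \cite[Theorem 3.7]{Pra}, and because the Tamagawa number is $1$ \cite{GL},
\[
m_0=q^{(g-1)\dim G}\prod_{w\in|X^\circ|}\frac{q_w^{\dim G}}{\#\Hc(\FF_{q_w})}\ \prod_{x\in S}\frac{q^{(\Art_x(\hg_1)+\dim\hg^{\Gamma_x}+r_x)/2}}{(q-1)^{r_x}}.
\]
We have rewritten Prasad's discriminant factor by the conductor-discriminant formula, and used that the reductive quotient of a special parahoric at $x$ has dimension $\dim\hg^{\Gamma_x}$. Now $\Art_x(\hg_1)+\dim\hg^{\Gamma_x}=\Sw_x(\hg_1)+\dim G$, and Theorem \ref{thm:mass} gives the result.
\end{proof}

\begin{prop}\label{prop:bound}
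For every $G$ and every $p$ we have $\dim\Bc_k\leq d$.
\end{prop}

\begin{proof}
Suppose first that $G$ is simply connected, and let $\mathcal{U}\subset\Bc_k$ be an open substack of finite type. The curve, the action, the set $S$ and the stack $\mathcal{U}$ descend to a finitely generated subring of $k$. After localizing this ring, the ramification filtrations and the dimension of the fibers of $\mathcal{U}$ are constant. So we may assume that everything is defined over $\FF_q$. By \eqref{eq:cond} and Lemma \ref{lem:principal},
\[
\Sw(\hg_\varphi)\leq\sum_{v\geq1}c(\Gamma_x^v)\qquad\text{for all }[\varphi]\in\Ho^1(\Gamma_x,\hT).
\]
The Euler product in Proposition \ref{prop:siegel} stays bounded as $q$ grows, since its factors are $1+O(q_w^{-2})$. Therefore $\#\mathcal{U}(\FF_{q^n})=O(q^{nd})$. The Lang--Weil estimate, applied to an atlas of $\mathcal{U}$, gives $\dim\mathcal{U}\leq d$.

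In general, let $\Bc_k^{\mathrm{sc}}$ be the stack attached to the simply connected cover of $G$. An element $\omega\in\Omega^{\Gamma_x}$ normalizes the Iwahori group scheme. Modifying a bundle by $\gamma(\omega)$ at each point $\gamma x$ is therefore an automorphism of $\Bc_k$, and it translates the degree at $x$ by $\omega$. The points of $\Fl_x$ of degree zero form the affine flag variety of the simply connected cover. The surjectivity of \eqref{eq:unif}, over all algebraically closed extensions of $k$, now shows that finitely many translates of the image of $\Bc_k^{\mathrm{sc}}\to\Bc_k$ cover $\Bc_k$. This morphism has finite kernels on automorphism groups, so $\dim\Bc_k\leq\dim\Bc_k^{\mathrm{sc}}\leq d$.
\end{proof}

\section{Lifting to characteristic zero}\label{sec:lifting}

\subsection{Modifications of rank one}
Let $\Ic$ be the smooth affine group scheme over $\Cc$ which equals $G$ away from $Y$ and is of Iwahori type along $Y$. Then $\Bc$ is the stack of $\Gamma$-equivariant $\Ic$-torsors.

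Fix $x\in S$, a generator $\sigma$ of $\Gamma_x$, and a $\sigma$-orbit $J$ of nodes of the affine Dynkin diagram of $G$. The affine node is fixed by $\sigma$, so $J$ has type $A_1^m$ with $m\leq3$, or type $A_2$. Let $\Pc$ be obtained from $\Ic$ by using, along each section $\gamma y_{x,0}$, the standard parahoric group scheme of type $\gamma(J)$ over $R[\![t]\!]$; see \cite[3.9.4]{BT2} and \cite[\S4]{PZ}. A morphism between smooth affine schemes over the regular surface $\Cc$ extends across closed points, so $\Gamma$ acts on $\Pc$. Let $\Bc_J$ be the algebraic stack of $\Gamma$-equivariant $\Pc$-torsors, and let
\[
\pr_J\colon\Bc\to\Bc_J
\]
be the extension of structure group.

The reductions of a $\Pc$-torsor to $\Ic$ along $y_{x,0}$ form a smooth proper representable morphism $\Qc\to\Bc_J$, whose geometric fibers are full flag varieties of type $J$. The element $\sigma$ acts on $\Qc$ over $\Bc_J$. An invariant reduction along the orbit of $y_{x,0}$ is determined by its value at $y_{x,0}$. Hence $\Bc$ is the fixed locus $\Qc^\sigma$, and $\pr_J$ is proper.

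\begin{lemma}\label{lem:fibers}
Every geometric fiber of $\pr_J$ is either finite or an irreducible curve.
\end{lemma}

\begin{proof}
In type $A_1^m$, the automorphism $\sigma$ permutes the factors of $(\PP^1)^m$ transitively. Its fixed locus is that of $\sigma^m$ on one factor, which is finite or all of $\PP^1$.

In type $A_2$, the automorphism $\sigma$ sends a flag $\ell\subset\Pi$ to $\Pi^\perp\subset\ell^\perp$, for a non-degenerate bilinear form $b$ on a three-dimensional space. Define $A$ by $b(u,u')=b(u',Au)$. The fixed flags correspond to the isotropic eigenlines of $A$. The rank of $A-1$ is that of the alternating form $b(u,u')-b(u',u)$, so it is $0$ or $2$. If $A=1$, the isotropic lines form a smooth conic, or a line in characteristic $2$. If all eigenspaces of $A$ are lines, the fixed locus is finite. In the remaining case, $A$ has a two-dimensional eigenspace with eigenvalue different from $1$. All its lines are isotropic. The line $\ker(A-1)$ is orthogonal to this plane, so it is not isotropic. The fixed locus is then a projective line.
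\end{proof}

\begin{lemma}\label{lem:chain}
Every point of $\Bc(k)$ can be joined to some $\Ec_\lambda$ by a finite chain in which consecutive points have the same image under one of the maps $\pr_J$.
\end{lemma}

\begin{proof}
By \eqref{eq:unif} and \eqref{eq:omega}, it suffices to join two points of $\Fl_x^{\Gamma_x}$ of the same degree, keeping the other coordinates fixed. Their relative position $w$ lies in $W_{\mathrm{aff}}^\sigma$. By \cite[1.32]{Ste} we can write $w=w_{J_1}\cdots w_{J_n}$ with lengths adding, where $w_J$ is the longest element attached to an orbit $J$. There is a unique chain between the two points with successive relative positions $w_{J_1},\dots,w_{J_n}$. By uniqueness, all its members are fixed by $\sigma$.
\end{proof}

\subsection{The lifting theorem}
For an irreducible closed subset $Z$ of a stack locally of finite type over $R$, put $\delta(Z)=\dim Z_\eta+1$ if $Z$ dominates $\Spec R$, and $\delta(Z)=\dim Z$ otherwise. Since $R$ is universally catenary, $\delta$ is a dimension function. In particular, imposing one equation lowers it by at most one.

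By Propositions \ref{prop:generic} and \ref{prop:bound}, every irreducible closed $Z\subset\Bc$ satisfies $\delta(Z)\leq d+1$. We call $Z$ \textit{large} if equality holds. A large subset is an irreducible component, and by Proposition \ref{prop:bound} it dominates $\Spec R$.

\begin{prop}\label{prop:propagate}
If $Z\subset\Bc$ is large, then every irreducible component of $\pr_J^{-1}(\pr_J(Z))$ is large.
\end{prop}

\begin{proof}
The image $Z'=\pr_J(Z)$ is closed and irreducible. We apply Lemma \ref{lem:fibers} to the fiber of $\pr_J$ over its generic point.

Suppose that this fiber is finite, so that $\delta(Z')=d+1$. If $\Qc$ has relative dimension $n$, then $\Qc|_{Z'}$ is irreducible with $\delta=d+1+n$. The fixed locus of $\sigma$ is the preimage of the relative diagonal under $(\mathrm{id},\sigma)$, so it is locally defined by $n$ equations. Every component of $\pr_J^{-1}(Z')$ therefore has $\delta\geq d+1$.

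Suppose instead that the fiber is an irreducible curve. Its closure is irreducible and contains the component $Z$, so it equals $Z$. By semicontinuity, every geometric fiber of $Z\to Z'$ has positive dimension. By Lemma \ref{lem:fibers} it is then the whole fiber of $\pr_J$. Hence $\pr_J^{-1}(Z')=Z$.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $\Gamma$ act faithfully on $C$ with cyclic stabilizers, and let $\Cc$ be a lift of $C$ over $R$. Assume that $p\neq2$ or $\crho\in X_*(T)$. Then every point of $\Bc(k)$ lies on a large component. In particular, every $(\Gamma,G)$-bundle on $C$ is the special fiber of a $(\Gamma,G)$-bundle on $\Cc_{R'}$ for a finite extension $R'$ of $R$.
\end{theorem}

\begin{proof}
The points $\Ec_\lambda$ lie on large components by Proposition \ref{prop:generic}. By Lemma \ref{lem:chain} and Proposition \ref{prop:propagate}, so do all points of $\Bc(k)$.

A large component, with its reduced structure, is flat over $R$. Every closed point of the special fiber of a flat $R$-scheme of finite type extends to an $R'$-point, for some finite extension $R'$. Applying this to an atlas, we see that every point of $\Bc(k)$ lifts.

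Finally, every automorphism of $G$ stabilizes a Borel subgroup \cite[7.2]{Ste}. Since the groups $\Gamma_x$ are cyclic, every $(\Gamma,G)$-bundle on $C$ has an invariant flag at each $x\in S$, and so comes from $\Bc(k)$.
\end{proof}

\begin{rmk}
The lift can be chosen so that its local type at $y_{x,v}$ has a centralizer of the smallest possible dimension for every $v\geq1$. Indeed, by the proof of Proposition \ref{prop:generic}, this condition describes the generic fibers of the large components.
\end{rmk}

\subsection{Consequences}
By \cite{OW,Pop} a lift $\Cc$ always exists, so the theorem has consequences which concern only characteristic $p$. We write $\Bun_{\Gamma,G}$ for the stack of $(\Gamma,G)$-bundles on $C$.

\begin{cor}\label{cor:dim}
If $p\neq2$ or $\crho\in X_*(T)$, then $\Bc_k$ is equidimensional of dimension $d$. If $\crho\in X_*(T)$, then
\[
\dim\Bun_{\Gamma,G}=(g-1)\dim G+\frac12\sum_{x\in S}\sum_{v\geq0}c(\Gamma_x^v).
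\]
\end{cor}

\begin{proof}
If an irreducible stack dominates $\Spec R$, then its special fiber is empty or pure of the same dimension as its generic fiber. With Theorem \ref{thm:lift}, this gives the first claim. It also shows that $\dim\Bun_{\Gamma,G}$ is the largest value taken by \eqref{eq:CW} on generic fibers of $(\Gamma,G)$-bundles over the curves $\Cc_{R'}$. By Lemma \ref{lem:principal} this is at most the stated number. Equality holds for the bundle constructed in Proposition \ref{prop:generic} when $\lambda_{x,v}=\crho$ for all $v\geq0$.
\end{proof}

\begin{cor}\label{cor:vb}
For every $p$, every $\Gamma$-equivariant vector bundle on $C$ lifts to $\Cc_{R'}$ for a finite extension $R'$ of $R$.
\end{cor}

\begin{proof}
By Hilbert's Theorem 90, an equivariant line bundle comes from an invariant divisor. Every point of $C$ lies on a section of $\Cc$ with the same stabilizer (Lemma \ref{lem:bertin}). So equivariant line bundles lift.

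Let $V$ have rank $n\geq2$. By Theorem \ref{thm:lift} for $\PGL_n$, after enlarging $R$ the algebra $\End(V)$ lifts to an equivariant Azumaya algebra $\Ac$ on $\Cc$. At the generic point, $\Ac$ descends to the function field of $\Cc/\Gamma$. By Tsen's theorem it splits there after a further finite extension of $R$. So $\Ac$ is generically the endomorphism algebra of a semilinear representation of $\Gamma$. Choose a nonzero coherent subsheaf of this representation which is stable under $\Gamma$ and $\Ac$, and let $\Wc$ be its double dual. As $\Cc$ is a regular surface, $\Wc$ is locally free. The map $\Ac\to\End(\Wc)$ between Azumaya algebras of the same rank is an isomorphism. Hence $\Wc|_C$ and $V$ differ by an equivariant line bundle, which lifts.
\end{proof}

\begin{cor}\label{cor:local}
Under the hypotheses of Theorem \ref{thm:lift}, every class in $\Ho^1(\Gamma_x,G(\Oc_x))$ is the reduction of a class in $\Ho^1(\Gamma_x,G(\widehat{\Oc}_{\Cc_{R'},x}))$ for some $R'$.
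\end{cor}

\begin{proof}
The class becomes trivial in $\Ho^1(\Gamma_x,G(L_x))$, since torsors under connected reductive groups over $k(\!(t)\!)$ are trivial. So it can be glued to the trivial bundle, as in \cite[Proposition 5.1.9]{DH}. Lift the resulting $(\Gamma,G)$-bundle and complete at $x$.
\end{proof}

\appendix

\section{Examples}\label{app}

\subsection{Masses and automorphisms}

\begin{eg}
Let $G=\SL_2$ and let $L/K$ have degree $p$ and ramification break $j$. Theorem \ref{thm:mass} gives $\mass(L/K)=1+(p-1)q^j$, and this can be seen in the tree of $\SL_2(L)$. An edge of the tree of $\SL_2(K)$ is divided into $p$ edges. At each of the $p-1$ new vertices, $\sigma$ also fixes the $q-1$ other branches up to distance $j$, and these contain $q^j-1$ edges in total. The number of fixed edges for each edge of the smaller tree is thus $p+(p-1)(q^j-1)$.
\end{eg}

\begin{eg}
Kac's classification of finite order automorphisms is extended in \cite[Appendix A]{DH} to orders prime to $p$. For an arbitrary $e$, every automorphism $s$ of $G_k$ with $s^e=1$ is the reduction of an automorphism of some $G_{R'}$ satisfying the same equation. To see this, take $G$ adjoint and write $s=\Ad(z)\circ\tau$, with $\tau$ a diagram automorphism. Then $z$ is a cocycle of $\Gamma=\ZZ/e\ZZ$, acting through $\tau$. Choose a $\Gamma$-curve $C$ with a fixed point $x$, and a lift $\Cc$. Lift the trivial bundle on $C$ with the action twisted by $z$, and restrict the lift to the section $y_{x,0}$.
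\end{eg}

\subsection{The hypotheses of the lifting theorem}

\begin{eg}
Let $p=2$ and $G=\SL_2$, and let $\Gamma=\ZZ/2\ZZ$ have a fixed point $x\in C$. Twist the action on $C\times G$ by a unipotent element $u\neq1$ of $G(k)$. The restriction of a lift to $y_{x,0}$ would give an element of $\SL_2(R')$ with square $1$ reducing to a conjugate of $u$. The only elements with square $1$ are $\pm1$, so no lift exists.
\end{eg}

\begin{eg}
Drop the assumption on the stabilizers, and suppose that some $\Gamma_x$ has a non-cyclic Sylow $p$-subgroup. The curve may still lift, as the action of $(\ZZ/2\ZZ)^2$ on $\PP^1$ in characteristic $2$ does. We claim that the equivariant line bundle $\Oc_C(\Gamma\cdot x)$ extends to no lift $\Cc$. An extension would have an invariant rational section, which we can scale so that its divisor is horizontal. The reduction of this section is invariant, so its order at $x$ is $1$ modulo $|\Gamma_x|$. This order is also an integral combination of lengths of $\Gamma_x$-orbits on the geometric generic fiber. Stabilizers in characteristic zero are cyclic, so all these lengths are divisible by $p$, a contradiction.
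\end{eg}

\begin{thebibliography}{MW16}

\bibitem[Art96]{Art} J. Arthur, \emph{On local character relations}, Selecta Math. 2 (1996), 501--579.

\bibitem[AC89]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.

\bibitem[BS15]{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal{G}$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015), 1--49.

\bibitem[Ber98]{Ber} J. Bertin, \emph{Obstructions locales au rel\`evement de rev\^etements galoisiens de courbes lisses}, C. R. Acad. Sci. Paris 326 (1998), 55--58.

\bibitem[BT84]{BT2} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[BT87]{BT3} F. Bruhat and J. Tits, \emph{Groupes alg\'ebriques sur un corps local. Chapitre III}, J. Fac. Sci. Univ. Tokyo 34 (1987), 671--698.

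\bibitem[CY01]{CY} C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, Ann. of Math. 154 (2001), 347--382.

\bibitem[Clo90]{Clo} L. Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. 61 (1990), 255--302.

\bibitem[DH23]{DH} C. Damiolini and J. Hong, \emph{Local types of $(\Gamma,G)$-bundles and parahoric group schemes}, Proc. Lond. Math. Soc. 127 (2023).

\bibitem[Del84]{Del} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem[EG23]{EG} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.

\bibitem[GL19]{GL} D. Gaitsgory and J. Lurie, \emph{Weil's conjecture for function fields}, preprint; Volume I, Ann. of Math. Stud. 199, 2019.

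\bibitem[Har75]{Har} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen. III}, J. Reine Angew. Math. 274/275 (1975), 125--138.

\bibitem[Hei10]{Hei} J. Heinloth, \emph{Uniformization of $\mathcal{G}$-bundles}, Math. Ann. 347 (2010), 499--528.

\bibitem[Jan73]{Jan} J. C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften 67, 1973.

\bibitem[KL88]{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.

\bibitem[KS88]{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988), 67--89.

\bibitem[Kos59]{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

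\bibitem[KR00]{KR} R. Kottwitz and J. Rogawski, \emph{The distributions in the invariant trace formula are supported on characters}, Canad. J. Math. 52 (2000), 804--814.

\bibitem[Lab99]{Lab} J.-P. Labesse, \emph{Cohomologie, stabilisation et changement de base}, Ast\'erisque 257, 1999.

\bibitem[MW16]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316 and 317, Birkh\"auser, 2016.

\bibitem[Ng\^o10]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.

\bibitem[OW14]{OW} A. Obus and S. Wewers, \emph{Cyclic extensions and the local lifting problem}, Ann. of Math. 180 (2014), 233--284.

\bibitem[Opd03]{Opd} E. Opdam, \emph{A generating function for the trace of the Iwahori--Hecke algebra}, in Studies in memory of Issai Schur, Progr. Math. 210, 2003; arXiv:math/0101006.

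\bibitem[PR10]{PR10} G. Pappas and M. Rapoport, \emph{Some questions about $\mathcal{G}$-bundles on curves}, Adv. Stud. Pure Math. 58 (2010), 159--171.

\bibitem[PR24]{PR24} G. Pappas and M. Rapoport, \emph{On tamely ramified $\mathcal{G}$-bundles on curves}, Algebr. Geom. 11 (2024).

\bibitem[PZ13]{PZ} G. Pappas and X. Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. 194 (2013), 147--254.

\bibitem[Pop14]{Pop} F. Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of Math. 180 (2014), 285--322.

\bibitem[Pra89]{Pra} G. Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES 69 (1989), 91--117.

\bibitem[Rog88]{Rog} J. Rogawski, \emph{Trace Paley--Wiener theorem in the twisted case}, Trans. Amer. Math. Soc. 309 (1988), 215--229.

\bibitem[Sha90]{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990), 273--330.

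\bibitem[Spa77]{Spa} N. Spaltenstein, \emph{On the fixed point set of a unipotent element on the variety of Borel subgroups}, Topology 16 (1977), 203--204.

\bibitem[Ste68]{Ste} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Wal03]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003), 235--333.

\end{thebibliography}

\end{document}
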